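\documentclass[10pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qst}[thm]{Question}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\IW}{\mathcal{IW}}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cvb}{\overline{cv}_r}
\newcommand{\cx}{\mathfrak c}
\def\phi{\varphi}

\begin{document}

\title{The ideal Whitehead graph of a random element of $\Out(F_r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich, Maher, Pfaff and Taylor showed that for $r\ge3$ the ideal Whitehead graph of a random element of $\Out(F_r)$ is a union of at most $2r-3$ triangles, and they expected several values of this number to occur with asymptotically positive probability. We prove that there is exactly one triangle, so that the rotationless index is $-\frac12$. This holds with exponentially small error, both for random walks, with no moment condition, and for counting in balls of any word metric. More generally, every nonelementary random walk that reaches a nongeometric fully irreducible has a single generic ideal Whitehead graph, which depends only on the semigroup generated by its support. For the train track directed walk of Kapovich and Pfaff we determine the ideal Whitehead graph of the inverse. We also show that, without their conditioning, ageometric full irreducibility remains generic but their property $(\mathcal G)$ does not.
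\end{abstract}

\maketitle

\section{Introduction}

Throughout, $r\ge 3$ and $F_r$ is the free group with basis $A=\{a_1,\dots,a_r\}$. An element $\phi\in\Out(F_r)$ is \emph{fully irreducible} when none of its positive powers fixes the conjugacy class of a nontrivial proper free factor. It is \emph{nongeometric} when, in addition, none of them fixes the conjugacy class of a nontrivial element. In that case $F_r$ acts freely on the attracting $\mathbb R$-tree $T_\phi$, with finitely many orbits of branch points. The \emph{ideal Whitehead graph} $\IW(\phi)$ of Handel and Mosher \cite{HM} has one component for each of these orbits. The vertices of a component are the directions at the branch point, and its edges are the turns taken by the attracting lamination. If the components have $k_1,\dots,k_l$ vertices, the numbers $1-k_j/2$ form the \emph{index list}, and their sum is the \emph{rotationless index} $i(\phi)$. One has $1-r\le i(\phi)\le-\frac12$, and $\phi$ is \emph{ageometric} if $i(\phi)>1-r$. We write $K_m$ for the complete graph on $m$ vertices.

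Random elements of $\Out(F_r)$ are fully irreducible, by work of Rivin \cite{Riv}, Calegari--Maher \cite{CM} and Sisto \cite{Sis}. The first result on their index is due to Kapovich and Pfaff \cite{KP}. They introduced a Markov chain $\mathcal W=\theta_1,\theta_2,\dots$ on elementary Nielsen automorphisms (see Section~\ref{ss:adm}) and studied $\phi_n=\theta_n\circ\dots\circ\theta_1$. They conditioned on the event $E_n$ that $\theta_1,\dots,\theta_n$ is cyclically admissible, whose probability tends to $\frac{2r-3}{2r(r-1)}$. Their main theorem says that, with conditional probability tending to $1$, the element $\phi_n$ has a property $(\mathcal G)$ which includes being ageometric fully irreducible with $\IW(\phi_n)\cong K_{2r-1}$. They asked for the index and the ideal Whitehead graph of $\phi_n^{-1}$, and of an element produced by a simple random walk \cite[Questions 1.2 and 1.4]{KP}.

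The best answer so far to the second question is that of Kapovich, Maher, Pfaff and Taylor \cite{KMPT1}. Under hypotheses satisfied by simple random walks, they proved that a random element is ageometric and that its ideal Whitehead graph is a union of at most $2r-3$ triangles. In \cite{KMPT2} they showed that a typical tree for the hitting measure is trivalent and nongeometric, and Choi \cite{Choi} obtained the analog of \cite{KMPT1} for counting in balls. These results leave the number of triangles, and hence the index, undetermined. Computer experiments reported in \cite{KP,KMPT1} suggested that several indices occur with asymptotically positive probability. The authors of \cite{KMPT1} expected this in particular for \emph{principal} elements, those with $2r-3$ triangles. We show that only the smallest possibility survives.

\begin{df}[Property $(\Delta)$]
An element $\phi\in\Out(F_r)$ has \emph{property $(\Delta)$} if $\phi$ and $\phi^{-1}$ are ageometric fully irreducible and $\IW(\phi)\cong\IW(\phi^{-1})\cong K_3$.
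\end{df}

If $\phi$ has property $(\Delta)$, then both index lists are $\{-\frac12\}$, and each of the trees $T_{\phi^{\pm1}}$ has a single orbit of branch points, of valence $3$. By the criterion of Mosher and Pfaff \cite{MP}, the axis bundle of $\phi$ is not a single axis.

For a probability measure $\mu$ on $\Out(F_r)$, let $\Gamma_\mu$ be the semigroup generated by its support, and let $w_n$ be the product of $n$ independent $\mu$-distributed elements. We say that events hold \emph{with overwhelming probability} if their probabilities are at least $1-Ce^{-cn}$ for some constants $C,c>0$. Our main result is:

\begin{theor}\label{T:A}
Let $r\ge3$.
\begin{enumerate}
\item If $\Gamma_\mu$ is a subgroup of finite index in $\Out(F_r)$, then $w_n$ has property $(\Delta)$ with overwhelming probability.
\item For every finite symmetric generating set of $\Out(F_r)$, the proportion of elements with property $(\Delta)$ in the ball of radius $n$ tends to $1$ exponentially fast.
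\end{enumerate}
\end{theor}

Part (2) relies on genericity theorems from the preprints of Choi \cite{Choi} and, for the rate, Ding and Yang \cite{DY}. They are used nowhere else. Part (1) is a case of a theorem about all nonelementary walks. A subsemigroup of $\Out(F_r)$ is \emph{nonelementary} if it contains two fully irreducibles with no common fixed point in the boundary of the free factor graph. Define the \emph{complexity} of a nongeometric fully irreducible $\phi$ to be
\[
\cx(\phi)=\bigl(\,|i(\phi)|,\ -\#\{\text{components of }\IW(\phi)\},\ -\#\{\text{edges of }\IW(\phi)\}\,\bigr).
\]
We order complexities lexicographically. Only finitely many occur in a given rank.

\begin{theor}\label{T:B}
Let $\Gamma\subseteq\Out(F_r)$ be a nonelementary semigroup containing a nongeometric fully irreducible. Then all nongeometric fully irreducibles of least complexity in $\Gamma$ have the same ideal Whitehead graph $W(\Gamma)$, up to isomorphism. For every $\mu$ with $\Gamma_\mu=\Gamma$, with overwhelming probability $w_n$ is nongeometric fully irreducible and
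\[
\IW(w_n)\cong W(\Gamma),\qquad \IW(w_n^{-1})\cong W(\Gamma^{-1}).
\]
\end{theor}

The existence of a nongeometric fully irreducible in $\Gamma$ is of course necessary for this conclusion. For the walk $\mathcal W$ we remove the conditioning as far as follows, and we show that it cannot be removed from the theorem of \cite{KP} as it stands.

\begin{theor}\label{T:C}
Let $\phi_n$ be the element obtained after $n$ steps of $\mathcal W$, with no conditioning.
\begin{enumerate}
\item With overwhelming probability, $\phi_n$ and $\phi_n^{-1}$ are ageometric fully irreducible, every component of $\IW(\phi_n)$ is a complete graph, and $\IW(\phi_n^{-1})\cong K_3$.
\item We have $\limsup_{n\to\infty}Pr\bigl(\IW(\phi_n)\cong K_{2r-1}\bigr)<1$.
\end{enumerate}
\end{theor}

Since $Pr(E_n)$ has a positive limit, part (1) also holds conditionally on $E_n$, which answers \cite[Question 1.2]{KP}. Finally, we compute the branching of a random tree. For the finitely supported walks considered in \cite{KMPT2}, the trees below are the typical trees for the hitting measure on the boundary of Outer space.

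\begin{theor}\label{T:D}
Suppose that $\Gamma_\mu$ is nonelementary and contains $\psi^{-1}$ for some nongeometric fully irreducible $\psi$ with $i(\psi)=-\frac12$. (This holds if $\Gamma_\mu$ is a subgroup of finite index.) Then almost surely every arational tree representing the limit of the walk in the boundary of the free factor graph is free and has exactly one orbit of branch points, of valence $3$.
\end{theor}

As in the work of Gadre and Maher \cite{GM} on mapping class groups, and in \cite{KMPT1}, we compare a random axis with the axis of a model element. In \cite{KMPT1} the model is principal, and the comparison uses the uniqueness of its axis in Outer space together with the stability theorem of \cite{AKP}. Our new ingredient is Theorem~\ref{T:semi}, which allows any nongeometric model and says that complexity cannot increase near it. Its proof does not use folding paths. The repelling tree shows where the singular leaves of a nearby element can lie, and the attracting tree shows that two singularities which are close to each other must coincide.

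Section~\ref{s:model} constructs the model. Elements of index $-\frac12$ were found in every rank by Coulbois and Lustig \cite{CL}. We borrow their idea of a legalizing train track map, but we also need the inverse to be admissible. Section~\ref{s:walk} supplies the exponential estimates. Inserting random Schottky elements between arbitrary ones is Gou\"ezel's method \cite{Gou}; we replace his pivotal times by a count of noncrossing matchings.

The following problem is not settled here.

\begin{qst}
Does $\IW(\phi_n)$ converge in distribution for the unconditioned walk $\mathcal W$? Which unions of complete graphs occur with asymptotically positive probability?
\end{qst}

\section{Preliminaries}

\subsection{Trees and bounded backtracking}\label{ss:trees}

Let $\cvb$ be the space of minimal very small $F_r$-trees, with the right action given by $\|w\|_{T\phi}=\|\phi(w)\|_T$. We view points of $\partial F_r$ as infinite reduced words over $A^{\pm1}$. A \emph{lamination} is a nonempty, closed, $F_r$-invariant and flip-invariant set of pairs of distinct points of $\partial F_r$. The facts recalled in the next two paragraphs are in \cite[Sections 2 and 3]{LL} and \cite{CHL}.

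Let $T\in\cvb$ and $p\in T$, and let $B$ be a basis of $F_r$. Put $v=v(T,p,B)=\sum_{b\in B}d(p,bp)$. The orbit map $w\mapsto wp$, extended linearly to a map $f\colon\Cay(B)\to T$ on the Cayley tree, has \emph{bounded backtracking}: it sends each segment $[x,y]$ into the $v$-neighborhood of $[f(x),f(y)]$. A point $X\in\partial F_r$ is \emph{$T$-unbounded} if a ray to $X$ has unbounded image. The image then converges to an end $\Q_T(X)$ of $T$. Distinct unbounded points give distinct ends, and bounded backtracking extends to rays and lines with such endpoints.

Suppose that $T$ has dense orbits. Then arc stabilizers are trivial, and $\inf_Bv(T,p,B)=0$. For each $X$ that is not $T$-unbounded there is a point $\Q_T(X)$ in the metric completion of $T$ such that, for every $B$, the image of a ray to $X$ eventually stays within $2v$ of $\Q_T(X)$. The \emph{dual lamination} is
\[
L(T)=\{(X,Y): X\ne Y,\ \Q_T(X)=\Q_T(Y)\}.
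\]

For any $T\in\cvb$ we identify $T$-unbounded points with the corresponding ends. For two of them, $\langle X,Y\rangle_p\in[0,\infty]$ denotes the length of the overlap of the rays from $p$ to $X$ and to $Y$. For three distinct ones, $c_T(X,Y,Z)$ denotes their center in $T$. Then
\begin{equation}\label{e:max}
d\bigl(p,c_T(X,Y,Z)\bigr)=\max\{\langle X,Y\rangle_p,\langle Y,Z\rangle_p,\langle X,Z\rangle_p\}.
\end{equation}
If $w$ is the center of $X,Y,Z$ in $\Cay(B)$, then $wp$ is within $v$ of all three lines that they span in $T$. Hence
\begin{equation}\label{e:center}
d\bigl(wp,c_T(X,Y,Z)\bigr)\le v.
\end{equation}

\begin{lem}\label{L:crit}
Let $T$ have dense orbits, let $p\in T$, and let $X\neq Y$. Then $(X,Y)\in L(T)$ if and only if $d(wp,w'p)\le 6v(T,p,B)$ for every basis $B$ and all vertices $w,w'$ of the line $(X,Y)$ in $\Cay(B)$.
\end{lem}

\begin{proof}
If $(X,Y)\in L(T)$, then neither point is unbounded, and both tails of the line are mapped within $2v$ of $\Q_T(X)$. So the whole line is mapped within $3v$ of this point. Conversely, the inequality implies that neither point is unbounded and that $d(\Q_T(X),\Q_T(Y))\le10v$ for every $B$.
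\end{proof}

If $T_n\to T$ in $\cvb$ and $p\in T$, there are $p_n\in T_n$ with $d(p_n,wp_n)\to d(p,wp)$ for all $w\in F_r$ \cite{Pau}. We then write $(T_n,p_n)\to(T,p)$. Part (1) of the next lemma is known (see \cite{CHL}), and we include its short proof.

\begin{lem}\label{L:lim}
Suppose that $(T_n,p_n)\to(T,p)$, and that $X_n\to X$ and $Y_n\to Y$ in $\partial F_r$.
\begin{enumerate}
\item If all the trees have dense orbits, $(X_n,Y_n)\in L(T_n)$ and $X\ne Y$, then $(X,Y)\in L(T)$.
\item If $X_n,Y_n$ are $T_n$-unbounded and $X\ne Y$, then $\limsup\langle X_n,Y_n\rangle_{p_n}<\infty$.
\item If $X_n,Y_n$ are $T_n$-unbounded and $X=Y$ is $T$-unbounded, then $\langle X_n,Y_n\rangle_{p_n}\to\infty$. In particular, if $d(p_n,c_n)$ is bounded, then $X_n$ and $Y_n$ lie in the same direction at $c_n$ for large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
For each basis $B$, the numbers $v_n=v(T_n,p_n,B)$ converge to $v$. If $X\ne Y$, any vertex $w$ of the line $(X,Y)$ lies on $(X_n,Y_n)$ for large $n$. Thus the inequality of Lemma~\ref{L:crit} passes to the limit, which gives (1). In case (2) we get $\langle X_n,Y_n\rangle_{p_n}\le d(p_n,wp_n)+v_n$. In case (3), each prefix $w$ of $X$ is eventually a prefix of $X_n$ and $Y_n$. So $\liminf\langle X_n,Y_n\rangle_{p_n}\ge d(p,wp)-v$, and the right side is unbounded as $w$ varies.
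\end{proof}

\subsection{Polygons and ideal Whitehead graphs}

A fully irreducible $\phi$ acts on the projectivization of $\cvb$ with North--South dynamics, with attracting point $[T_\phi]$ and repelling point $[T_{\phi^{-1}}]$. Both trees have dense orbits \cite{LL}. Let $\Lambda_\phi$ be the attracting lamination of $\phi$ \cite{BFH}.

\begin{df}[Polygons]
A \emph{polygon} of a nongeometric fully irreducible $\phi$ is a fiber of the map $\Q_{T_{\phi^{-1}}}$ that has at least three points.
\end{df}

The polygons are permuted by $F_r$ and by every automorphism representing $\phi$.

\begin{prop}\label{P:poly}
Let $\phi$ be nongeometric fully irreducible.
\begin{enumerate}
\item We have $\Lambda_\phi\subseteq L(T_{\phi^{-1}})$, and every sublamination of $L(T_{\phi^{-1}})$ contains $\Lambda_\phi$. Endpoints of leaves of $\Lambda_\phi$ are $T_\phi$-unbounded. Consequently $L(T_\phi)\cap L(T_{\phi^{-1}})=\emptyset$.
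\item There is an equivariant bijection $P\mapsto c(P)$ from the polygons of $\phi$ to the branch points of $T_\phi$. The points of $P$ are $T_\phi$-unbounded, and exactly one of them lies in each direction at $c(P)$.
\item Each polygon $P$ is the set of attracting fixed points of some $\Phi\in\Aut(F_r)$ representing a positive power of $\phi$. There is a homothety $H$ of $T_\phi$, of ratio greater than $1$, which fixes $c(P)$ and satisfies $\Q_{T_\phi}\circ\Phi=H\circ\Q_{T_\phi}$.
\item The component of $\IW(\phi)$ corresponding to $c(P)$ is the graph with vertex set $P$ whose edges are the leaves of $\Lambda_\phi$ with both endpoints in $P$.
\end{enumerate}
\end{prop}

The first sentence of (1) is \cite[Theorem 1.2]{KL}. The second holds because leaves of $\Lambda_\phi$ are legal for a train track representative, and so embed isometrically in $T_\phi$. Parts (2)--(4) are proved in \cite[Section 3]{HM}, building on \cite{GJLL}, for the sets of attracting fixed points of principal automorphisms. These sets are exactly the polygons, by \cite[Proposition 4.3 and Theorem 5.1]{CH}.

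\subsection{The free factor graph}\label{ss:ff}

The free factor graph $\FF$ is Gromov hyperbolic, and $\Out(F_r)$ acts on it coboundedly. The loxodromic elements are exactly the fully irreducibles, and they satisfy the WPD condition \cite{BF}. We write $\partial\psi=(\psi^-,\psi^+)$ for the repelling and attracting points of $\psi$ in $\partial\FF$. The stabilizer $E(\psi)$ of $\{\psi^-,\psi^+\}$ is virtually cyclic. Two fully irreducibles either have the same fixed points or have none in common, and in the latter case they are called \emph{independent}.

By \cite{BR}, the coarse projection $\pi$ from Outer space to $\FF$ extends to a surjection from the projective classes of arational trees onto $\partial\FF$, with $\pi(T\phi)=\phi^{-1}\pi(T)$. The fibers over boundary points are compact. If $\pi(T_n)\to\xi\in\partial\FF$, then every accumulation point of $[T_n]$ lies in $\pi^{-1}(\xi)$. Arational trees have dense orbits, and for fully irreducible $\psi$ the tree $T_\psi$ is arational with $\pi(T_\psi)=\psi^-$. The fiber over $\psi^-$ is compact and $\psi$-invariant and omits $[T_{\psi^{-1}}]$, so it is a single point by North--South dynamics. Thus, for trees $T_n$ that are arational or lie in Outer space,
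\begin{equation}\label{e:conv}
\pi(T_n)\to\psi^-\ \Longrightarrow\ [T_n]\to[T_\psi],\qquad
\pi(T_n)\to\psi^+\ \Longrightarrow\ [T_n]\to[T_{\psi^{-1}}].
\end{equation}

Fix $o\in\FF$. Using Gromov products, put $O_R(\xi)=\{x\in\FF:(x|\xi)_o>R\}$. Given finitely many boundary points, there is $D$ such that for large $R$ their sets $O_R$ are disjoint and omit $o$, and
\begin{equation}\label{e:sep}
(x|y)_o>R-D\ \text{ for $x,y$ in the same set},\qquad (x|y)_o<D\ \text{ for $x,y$ in different sets}.
\end{equation}
If $\psi$ is fully irreducible and $N$ is large in terms of $R$, then $\psi^N$ maps $\FF\setminus O_R(\psi^-)$ into $O_R(\psi^+)$.

\begin{lem}\label{L:pp}
Let $\psi$ be fully irreducible.
\begin{enumerate}
\item Let $U$ be a neighborhood of $\partial\psi$. If $R$ is large enough, every $g\in\Out(F_r)$ that maps $\FF\setminus O_R(\psi^-)$ into $O_R(\psi^+)$ is fully irreducible, with $\partial g\in U$.
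\item A semigroup that contains $\psi$ and is not contained in $E(\psi)$ contains infinitely many fully irreducibles that are independent of each other and of $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $g^{\pm n}o\in O_R(\psi^\pm)$ for all $n\ge1$. By \eqref{e:sep}, $d(o,go)-2(go|g^{-1}o)_o>R-3D$. For large $R$ this makes $g$ loxodromic, and $g^\pm$ lies in the closure of $O_R(\psi^\pm)$.

For (2), take $h\notin E(\psi)$ in the semigroup, so that $h\psi^\pm\notin\{\psi^-,\psi^+\}$. For large $R$ the set $hO_R(\psi^+)$ misses $O_R(\psi^-)$. By (1), the elements $g_N=\psi^Nh\psi^N$ are eventually fully irreducible, and $\partial g_N\to\partial\psi$. They fix neither $\psi^-$ nor $\psi^+$, so a subsequence has the required property.
\end{proof}

\subsection{Admissible sequences}\label{ss:adm}

For a letter $x\in A^{\pm1}$ and a word $u$ not involving $x^{\pm1}$, let $[x\mapsto ux]$ be the automorphism that sends $x$ to $ux$ and fixes the letters other than $x^{\pm1}$. It is an \emph{elementary Nielsen automorphism} if $u$ is a letter. Following \cite{KP}, a pair $([x\mapsto yx],[x'\mapsto y'x'])$ of these is \emph{admissible} if
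\[
x'=x,\ y'\ne y^{-1}\qquad\text{or}\qquad y'=x,\ x'\ne y^{-1}.
\]
A sequence $\theta_1,\dots,\theta_n$ is \emph{admissible} if all its consecutive pairs are, and \emph{cyclically admissible} if $(\theta_n,\theta_1)$ is admissible too. Its \emph{composition} is $\theta_n\circ\dots\circ\theta_1$. The chain $\mathcal W$ starts at a uniformly chosen elementary Nielsen automorphism and moves to each of the $4r-6$ admissible successors with equal probability. It is irreducible and aperiodic \cite[Section 5]{KP}, and all admissible sequences of a given length are equally likely.

A word \emph{takes the turn} $\{s^{-1},t\}$ if it contains $st$ or $t^{-1}s^{-1}$. We write $D\Phi(d)$ for the first letter of $\Phi(d)$.

\begin{lem}\label{L:adm}
Let $\Phi$ be the composition of an admissible sequence $\theta_i=[x_i\mapsto y_ix_i]$, $1\le i\le n$.
\begin{enumerate}
\item No cancellation occurs when the $\theta_i$ are applied in turn to a letter. The map $D\Phi$ has image $A^{\pm1}\setminus\{x_n\}$, and the only two letters it identifies are $x_1$ and $y_1$.
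\item Suppose that $X\in\partial F_r$ has a prefix $dw$ which does not take the turn $\{x_1,y_1\}$, where $d$ is a letter and $w$ involves every generator. Then $\Phi(X)$ begins with $\Phi(d)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Lemma 3.10]{KP}. It implies that $\Phi$ maps $dw$ without cancellation. By bounded backtracking for the tree $\Cay(A)\Phi$, at most $\sum_i|\Phi(a_i)|\le|\Phi(w)|$ letters of $\Phi(dw)$ are cancelled in $\Phi(X)$.
\end{proof}

\section{Semicontinuity of the ideal Whitehead graph}

\begin{thm}\label{T:semi}
Let $\psi$ be nongeometric fully irreducible, let $P^1,\dots,P^m$ represent the $F_r$-orbits of its polygons, and let $\ell\ge1$. There is a neighborhood $U$ of $\partial\psi$ in $\partial\FF\times\partial\FF$ such that every fully irreducible $\phi$ with $\partial\phi\in U$ is nongeometric and has the following properties.
\begin{enumerate}
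\item We have $\cx(\phi)\le\cx(\psi)$, and equality implies $\IW(\phi)\cong\IW(\psi)$.
\item If all components of $\IW(\psi)$ are complete graphs, so are all components of $\IW(\phi)$.
\item Each polygon of $\phi$ has a translate that admits an injection into some $P^i$ preserving the first $\ell$ letters of each word.
\end{enumerate}
In particular, if $\IW(\psi)\cong K_3$ then $\IW(\phi)\cong K_3$.
\end{thm}

\begin{proof}
The last sentence follows from (1) and (2), since $|i(\phi)|\le\frac12$ forces a single component with three vertices. For the rest, let $\phi_n$ be fully irreducibles with $\partial\phi_n\to\partial\psi$. It suffices to show that the conclusions hold along a subsequence, and we pass to subsequences freely. Put $T_n=T_{\phi_n}$ and $T_n^-=T_{\phi_n^{-1}}$. By \eqref{e:conv}, after rescaling and choosing base points,
\[
(T_n,p_n)\to(T_\psi,p),\qquad T_n^-\to T_{\psi^{-1}}.
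\]

\emph{Step 1: $\phi_n$ is nongeometric.} Otherwise $\phi_n$ has a nontrivial periodic conjugacy class, which is elliptic in $T_n$ and in $T_n^-$. The axis of a cyclically reduced representative is a leaf of $L(T_n)\cap L(T_n^-)$ passing through $1\in\Cay(A)$. Such lines form a compact set. If this happened for infinitely many $n$, Lemma~\ref{L:lim}(1) would give a leaf of $L(T_\psi)\cap L(T_{\psi^{-1}})$, contrary to Proposition~\ref{P:poly}(1).

\emph{Step 2: polygons converge injectively.} We may assume that every $\phi_n$ has $l$ orbits of polygons, of sizes $k_1,\dots,k_l$. Choose representatives
\[
P_n^j=\{X_n^{j,1},\dots,X_n^{j,k_j}\},\qquad 1\le j\le l,
\]
each containing three words with distinct first letters. We may assume that $X_n^{j,a}\to X^{j,a}$ for all $j,a$. For fixed $j$ at least three of these limits are distinct. By Lemma~\ref{L:lim}(1) applied to $T_n^-$, they all lie in one polygon of $\psi$. Translating $P_n^j$ by an element independent of $n$, we arrange that this polygon is one of the chosen representatives, say $P^{\iota(j)}$. In particular the limits are $T_\psi$-unbounded.

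Put $c_n^j=c(P_n^j)\in T_n$. This is the center of any three points of $P_n^j$. Choosing three with distinct limits, we see from \eqref{e:max} and Lemma~\ref{L:lim}(2) that there is $R$ with $d(p_n,c_n^j)<R$ for all $n,j$. The points of $P_n^j$ lie in distinct directions at $c_n^j$. So, by Lemma~\ref{L:lim}(3), the limits $X^{j,1},\dots,X^{j,k_j}$ are distinct. This proves (3).

\emph{Step 3: counting.} We claim that for each $i$
\begin{equation}\label{e:count}
\sum_{j:\ \iota(j)=i}(k_j-2)\le|P^i|-2.
\end{equation}
For $\iota(j)=i$, let $y^{j,a}$ be the point at distance $R$ from $p_n$ on the ray to $X_n^{j,a}$ in $T_n$. By Lemma~\ref{L:lim}(3), for large $n$ this point depends only on the limit $X^{j,a}\in P^i$. The points $y^{j,a}$ therefore span a finite tree with at most $|P^i|$ endpoints. Since $d(p_n,c_n^j)<R$, the point $y^{j,a}$ lies in the same direction at $c_n^j$ as $X_n^{j,a}$. So $c_n^j$ has valence at least $k_j$ in this finite tree. The points $c_n^j$ are distinct by Proposition~\ref{P:poly}(2). In a nondegenerate finite tree, the sum of $(\text{valence}-2)$ over the branch points equals the number of endpoints minus $2$. This gives \eqref{e:count}.

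\emph{Step 4: edges persist.} Suppose that $(X^{j,a},X^{j,b})\in\Lambda_\psi$. We claim that $(X_n^{j,a},X_n^{j,b})\in\Lambda_{\phi_n}$ for large $n$.

We may assume that the closed sets $\Lambda_{\phi_n}$ converge in the Chabauty topology. Each contains a line through $1$, so the limit is a lamination. It lies in $L(T_{\psi^{-1}})$ by Lemma~\ref{L:lim}(1), and hence contains $\Lambda_\psi$. Thus there are leaves $(Y_n,Z_n)\in\Lambda_{\phi_n}$ converging to $(X^{j,a},X^{j,b})$. By Lemma~\ref{L:lim}(3), for large $n$ the points $Y_n$ and $X_n^{j,a}$ lie in one direction at $c_n^j$, and so do $Z_n$ and $X_n^{j,b}$.

Fix such an $n$, and let $\Phi$ and $H$ be given by Proposition~\ref{P:poly}(3) for $P_n^j$. The rays from $c_n^j$ to $Y_n$ and to $X_n^{j,a}$ overlap in a nondegenerate segment. Applying $H^t$, we see that the overlap of the rays to $\Phi^t(Y_n)$ and to $X_n^{j,a}$ has length tending to infinity with $t$. By Lemma~\ref{L:lim}(2), applied to a constant sequence of trees, $\Phi^t(Y_n)\to X_n^{j,a}$. Likewise $\Phi^t(Z_n)\to X_n^{j,b}$. Since $\Lambda_{\phi_n}$ is closed and $\Phi$-invariant, the claim follows. Together with Step 2, it proves (2).

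\emph{Step 5: complexity.} Summing \eqref{e:count} gives $|i(\phi_n)|\le|i(\psi)|$. If equality holds, then it holds in \eqref{e:count} for each $i$, so $\iota$ is onto and $l\ge m$. If also $l=m$, then $\iota$ is a bijection and $k_j=|P^{\iota(j)}|$. In that case Step 4 shows that $\IW(\psi)$ is isomorphic to a spanning subgraph of $\IW(\phi_n)$. Hence $\IW(\phi_n)$ has at least as many edges, and the two graphs are isomorphic if the numbers agree. This proves (1).
\end{proof}

\section{A single triangle with admissible inverse}\label{s:model}

\begin{prop}\label{P:model}
For every $r\ge3$ there is an ageometric fully irreducible $\psi\in\Out(F_r)$ such that $\IW(\psi)\cong K_3$ and $\psi^{-1}$ is the composition of a cyclically admissible sequence.
\end{prop}

We use three standard facts about an expanding irreducible train track map $g$ on the rose; see \cite[Section 2]{KP} for the terminology.
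\begin{enumerate}
\item[(a)] If $g$ has a periodic Nielsen path, then there are nondegenerate legal paths $\rho,\rho'$, forming a nondegenerate illegal turn at the vertex, with $g^t(\rho)=\gamma\rho$ and $g^t(\rho')=\gamma\rho'$ for some $t\geq1$ and some path $\gamma$ \cite[Lemma 3.4]{BH}.
\item[(b)] If $g$ has no periodic Nielsen path, its transition matrix is positive, and its local Whitehead graph is connected, then $g$ represents an ageometric fully irreducible \cite{Pf}.
\item[(c)] In that case the ideal Whitehead graph is the subgraph of the local Whitehead graph spanned by the periodic directions \cite{HM}.
\end{enumerate}

\subsection{Moves and chains}

We color the letters by a map $\kappa\colon A^{\pm1}\to\{1,2,3\}$, and call $(\kappa(s),\kappa(s^{-1}))$ the \emph{type} of $s$. The coloring is defined by giving $a_1,\dots,a_{r-2}$ the type $(1,2)$, giving $a_{r-1}$ the type $(2,3)$, and giving $a_r$ the type $(3,1)$. The types that occur are exactly the six ordered pairs of distinct colors. A word is \emph{legal} if each turn it takes consists of two letters of different colors. Legal words are reduced.

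\begin{df}[Moves and chains]
A \emph{move at} $z\in A^{\pm1}$ is an automorphism $[z\mapsto uz]$ such that $u$ is nonempty, $uz$ is legal, and the first letter of $u$ has color $\kappa(z)$. Its \emph{exit} is the inverse of the last letter of $u$. A \emph{chain from $z$ to $z'$} is a sequence of moves such that the first is at $z$, each later one is at the exit of its predecessor, and the last has exit $z'$. The chain is \emph{closed} if $z'=z$. We identify a chain $\beta_1,\dots,\beta_n$ with $\beta_n\circ\dots\circ\beta_1$.
\end{df}

A move sends each letter $s$ to a legal word whose first letter has color $\kappa(s)$. Hence a chain sends legal words to legal words without cancellation, and its first-letter map preserves colors. In particular it is a train track map on the rose.

Let $z$ have type $(i,j)$, let $k$ be the third color, and put $A_k=\{s:\kappa(s^{-1})=k\}$. The set $A_k$ contains neither $z^{\pm1}$ nor any letter of color $k$. So every word $u$ over $A_k$ whose first letter has color $i$ defines a move at $z$. We call this move \emph{full} if $u$ contains all two-letter words over $A_k$. The exit can be chosen to be any letter of color $k$. From letters of types $(k,i)$ and $(k,j)$ one reaches in the same way all letters of colors $j$ and $i$. Thus there is a chain from any letter to any other.

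\begin{lem}\label{L:inv}
The inverse of a closed chain is the composition of a cyclically admissible sequence.
\end{lem}

\begin{proof}
The inverse of $\beta=[z\mapsto u_1\cdots u_qz]$ is the composition of the sequence
\[
[z\mapsto u_q^{-1}z],\dots,[z\mapsto u_1^{-1}z],
\]
which is admissible because $u_1\cdots u_q$ is reduced. Let $\beta'=[z'\mapsto u'z']$ be the move that cyclically follows $\beta$, so $z'=u_q^{-1}$. In the inverse of the chain, the sequence for $\beta'$ is followed by that for $\beta$, and the pair at the junction is
\[
\bigl([z'\mapsto (u_1')^{-1}z'],\ [z\mapsto z'z]\bigr).
\]
It is admissible provided that $z\ne u'_1$. This holds because $\kappa(u_1')=\kappa(z')\neq\kappa(z)$, the word $u_qz$ being legal.
\end{proof}

\subsection{Legalizing chains}

Let $\mathcal I$ be the compact set of pairs of infinite legal words whose first letters are distinct and have the same color. Given a chain $g$ and $(X,X')\in\mathcal I$, delete the maximal common prefix of $g(X)$ and $g(X')$. If the resulting pair lies in $\mathcal I$, call it $g_*(X,X')$. Otherwise its first letters have different colors, and we say that $g$ \emph{legalizes} $(X,X')$.

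By bounded backtracking, the length of the deleted prefix is bounded in terms of $g$. So $g_*$ is continuous, and its domain is open and closed. A pair legalized by a chain is legalized by every extension of that chain, and $(h\circ g)_*=h_*\circ g_*$ as partial maps.

\begin{lem}\label{L:kill}
For every letter $z$ and every finite subset of $\mathcal I$, some closed chain at $z$ legalizes all pairs in the subset.
\end{lem}

\begin{proof}
We can legalize the pairs one at a time, so it is enough to treat one pair, with first letters $d,d'$. Follow a chain from $z$ towards $d$, and stop as soon as the current letter is $d$ or $d'$. The moves made so far do not change the two first letters. By symmetry assume that we have stopped at $d$, and that the pair has become $(d\cdots,\ d's\cdots)$, where $s$ is a letter.

Let $(i,j)$ be the type of $d$, and let $k$ be the third color. Let $k'$ be the color different from both $\kappa((d')^{-1})$ and $\kappa(s)$. Choose a letter $e$ of type $(k',k)$ if $k'\ne k$, and of type $(k,j)$ if $k'=k$. Neither $d'$ nor $e$ equals $d^{\pm1}$, and $d'ed$ is legal. So $[d\mapsto d'ed]$ is a move. It sends the pair to $(d'e\cdots,\ d's'\cdots)$, where $\kappa(s')=\kappa(s)\ne\kappa(e)$. The pair is now legalized, and we return to $z$ along any chain.
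\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:model}]
Choose a closed chain $f$ that includes a full move at every letter and ends with a full move at $a_r$. The transition matrix of each move is entrywise at least the identity matrix. A full move at $z$ sends $z$ over all generators whose type involves the third color. Hence, after replacing $f$ by $f^2$, we may assume that its transition matrix is positive.

We claim that the intersection $\mathcal J$ of the nested compact sets $f_*^n(\mathcal I)$ is finite. Let $C$ bound the prefixes deleted in the definition of $f_*$. Since $|f(s)|\ge2$ for every letter $s$, the first $\ell>C$ letters of the two words of a pair determine the first $2\ell-C\ge \ell+1$ letters of its image. So $f_*^n(\mathcal I)$ is covered by at most $(2r)^{2C+2}$ sets, on each of which the first $C+1+n$ letters of both words are constant. This proves the claim.

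By Lemma~\ref{L:kill}, some closed chain $h$, based at the same letter as $f$, legalizes $\mathcal J$. It then legalizes a neighborhood of $\mathcal J$, and hence all of $f_*^n(\mathcal I)$ for some $n$. The closed chain
\[
g=f\circ h\circ f^n
\]
has positive transition matrix and legalizes all of $\mathcal I$.

Every legal word extends to an infinite one, by repeating its last letter. It follows that $Dg$ is constant on each color, since otherwise some pair would not be legalized. So the gates of $g$ are the three colors, and each contains exactly one periodic direction, which is fixed. Paths $\rho,\rho'$ as in (a) would extend to a pair in $\mathcal I$ not legalized by $g^t$. Thus $g$ has no periodic Nielsen paths.

The last move $[a_r\mapsto ua_r]$ of $g$ is full, and $g$ takes all the turns of $ua_r$. These include $\{s^{-1},s'\}$ for all $s,s'\in A_2=\{a_1,\dots,a_{r-2},a_{r-1}^{-1}\}$, as well as a turn joining $a_r$ to the inverse of a letter of $A_2$. They connect all directions other than $a_r^{-1}$. That direction is not isolated, since $a_r^{\pm1}$ occurs in the interior of $g^2(a_1)$. So the local Whitehead graph is connected, and by (b) the class $\psi$ of $g$ is ageometric fully irreducible.

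A full move at a letter of type $(i,j)$ takes turns colored $\{k,i\}$ and $\{k,j\}$, and later moves preserve the colors of turns. Hence $g$ takes a turn of each of the three pairs of colors, and $g^2$ takes all three turns between the fixed directions. By (c), $\IW(\psi)\cong K_3$. Lemma~\ref{L:inv} completes the proof.
\end{proof}

\section{Random walks}\label{s:walk}

\subsection{Random insertions}

\begin{prop}\label{P:insert}
Let $k=512$, let $\psi,\alpha_1,\dots,\alpha_k$ be pairwise independent fully irreducibles, and let $U$ be a neighborhood of $\partial\psi$. For all large $N$ the elements $s_i=\alpha_i^N\psi^{2N}\alpha_i^N$ are distinct and have the following property.

Let $m\geq2$ be even, let $u_0,\dots,u_m\in\Out(F_r)$ be arbitrary, and let $i_1,\dots,i_m$ be independent and uniform in $\{1,\dots,k\}$. With probability at least $1-2^{-m}$, the product
\[
u_0s_{i_1}u_1\cdots s_{i_m}u_m
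\]
has a cyclic permutation $g$, obtained by cutting one of the $s_{i_a}$ in the middle, which is fully irreducible and satisfies $\partial g\in U$.
\end{prop}

\begin{proof}
Put $V^\pm=O_R(\psi^\pm)$ and $V_i^\pm=O_R(\alpha_i^\pm)$, where $R>2D$ is large enough for \eqref{e:sep} and Lemma~\ref{L:pp}(1). Take $N$ so large that $\psi^N(\FF\setminus V^-)\subseteq V^+$ and $\alpha_i^N(\FF\setminus V_i^-)\subseteq V_i^+$. Then $s_i(\FF\setminus V_i^-)\subseteq V_i^+$. In particular $s_io\in V_i^+$, so the $s_i$ are distinct. Call a triple $(i,u,j)$ \emph{bad} if $V_i^-\cap uV_j^+\ne\emptyset$.

\textbf{Claim.} For each $u$, at most $k^2/16$ pairs $(i,j)$ make $(i,u,j)$ bad.

View these pairs as the edges of a bipartite graph. A $4$-cycle would give points $x_{ab}$, for $a,b\in\{1,2\}$, such that $a$ specifies which of two sets $V_i^-$ contains $x_{ab}$, and $b$ specifies which of two sets $uV_j^+$ contains it. The number
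\[
(x_{11}|x_{12})_z+(x_{21}|x_{22})_z-(x_{11}|x_{21})_z-(x_{12}|x_{22})_z
\]
does not depend on $z$. By \eqref{e:sep} it is positive for $z=o$ and negative for $z=uo$. So there is no $4$-cycle. If $d_1,\dots,d_k$ are the degrees on one side, it follows that $\sum d_i(d_i-1)\le k(k-1)$. Hence $(\sum d_i)^2\le k\sum d_i^2\le2k^3=(k^2/16)^2$, which proves the claim.

Read the product cyclically, and mark the $m$ positions of the factors $s_{i_a}$. Suppose that a marked position $a$ is followed by the marked position $b$, with no marked position in between, and let $u$ be the product of all factors strictly between them. If $(i_a,u,i_b)$ is bad, unmark both $a$ and $b$. Repeat this for as long as possible.

Suppose that some marked positions remain, carrying the indices $j_1,\dots,j_q$ in cyclic order. Cutting the first of them in the middle gives
\[
g=\psi^N\alpha_{j_1}^N\,u'_1s_{j_2}u'_2\cdots s_{j_q}u'_q\,\alpha_{j_1}^N\psi^N,
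\]
where no triple $(j_t,u'_t,j_{t+1})$ is bad, with $j_{q+1}=j_1$. Apply the factors from right to left to a point outside $V^-$. It is sent into $V^+$, then into $V_{j_1}^+$, then outside $V_{j_q}^-$, then into $V_{j_q}^+$, and so on, ending in $V^+$. By Lemma~\ref{L:pp}(1), $g$ is as required.

Suppose instead that all positions become unmarked. The pairs $(a,b)$ used in the process are then the endpoints of $m/2$ cyclic intervals $[a,b]$, any two of which are nested or disjoint. Such a system is determined by its set of initial endpoints, by matching parentheses, so there are at most $2^m$ systems. Fix one, and reveal the pairs $(i_a,i_b)$ in order of increasing length of the interval. When $(i_a,i_b)$ is revealed, the product $u$ between $a$ and $b$ is already known. By the claim, $(i_a,u,i_b)$ is bad with conditional probability at most $1/16$. So this case has probability at most $2^m\cdot16^{-m/2}=2^{-m}$.
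\end{proof}

\subsection{Independent increments}

\begin{lem}\label{L:iid}
Let $\Gamma_\mu$ be nonelementary, let $\psi\in\Gamma_\mu$ be fully irreducible, and let $U$ be a neighborhood of $\partial\psi$. With overwhelming probability $w_n$ is conjugate to a fully irreducible $g$ with $\partial g\in U$.
\end{lem}

\begin{proof}
Choose $\alpha_1,\dots,\alpha_k\in\Gamma_\mu$ by Lemma~\ref{L:pp}(2), and write them and $\psi$ as words in the support of $\mu$. After passing to powers of the $\alpha_i$, we may assume that their words have equal lengths. The elements $s_i$ of Proposition~\ref{P:insert} are then given by words of a common length $q$. So $\mu^{*q}=\eta\mu'+(1-\eta)\mu''$, where $\eta>0$, the measure $\mu'$ is uniform on the $s_i$, and $\mu''$ is a probability measure.

Sample each of the $\lfloor n/q\rfloor$ blocks of $q$ steps by first choosing between $\mu'$ and $\mu''$. With overwhelming probability at least $\eta n/(2q)$ blocks use $\mu'$. Condition on the set of these blocks and on all other steps, and also on one of these blocks if their number is odd. Proposition~\ref{P:insert} now applies.
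\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Let $\psi\in\Gamma$ be a nongeometric fully irreducible of least complexity, and let $U$ be given by Theorem~\ref{T:semi}. Let $\mu$ satisfy $\Gamma_\mu=\Gamma$; such measures exist because $\Gamma$ is countable. Ideal Whitehead graphs are conjugacy invariants. So, by Lemma~\ref{L:iid}, with overwhelming probability $w_n$ is nongeometric fully irreducible and satisfies conclusion (1) of Theorem~\ref{T:semi}. Since $w_n\in\Gamma$, minimality gives $\cx(w_n)=\cx(\psi)$, and hence $\IW(w_n)\cong\IW(\psi)$. This holds for every minimizer $\psi$, so their graphs are isomorphic. For the inverse, apply the same argument to the reflected measure $\check\mu(g)=\mu(g^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}(1)]
A subgroup $\Gamma$ of finite index is nonelementary and contains a positive power of the element $\psi$ of Proposition~\ref{P:model}. That power has ideal Whitehead graph $K_3$, whose complexity $(\frac12,-1,-3)$ is the least possible. Thus $W(\Gamma)=W(\Gamma^{-1})=K_3$.
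\end{proof}

\subsection{The train track directed walk}

\begin{lem}\label{L:markov}
Let $\mathfrak s$ be a cyclically admissible sequence whose composition $\psi$ is fully irreducible. Let $U$ be a neighborhood of $\partial\psi$, and let $N$ be large. With overwhelming probability there is $1\le j<n$ such that $\theta_{j+1},\dots,\theta_n$ begins with $N$ copies of $\mathfrak s$, and the conjugate
\[
\phi'=(\theta_j\circ\dots\circ\theta_1)\circ(\theta_n\circ\dots\circ\theta_{j+1})
\]
of $\phi_n$ is fully irreducible with $\partial\phi'\in U$.
\end{lem}

\begin{proof}
Let $\theta$ be the first term of $\mathfrak s$. The cyclically admissible sequences that begin with $\theta$ are closed under concatenation, so their compositions form a semigroup. It contains $\psi$ and $\theta$. The element $\theta$ has infinite order and is not fully irreducible, so $\theta\notin E(\psi)$. By Lemma~\ref{L:pp}(2), we can choose the $\alpha_i$ in this semigroup, given by sequences of equal length. The $s_i$ are then the compositions of cyclically admissible sequences $\mathfrak s_i$ of a common length $q$, all beginning with $\theta$.

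Call the block $\theta_{tq+1},\dots,\theta_{(t+1)q}$, where $(t+1)q<n$, \emph{special} if it is one of the $\mathfrak s_i$ and the next term is $\theta$. The chain is irreducible and aperiodic. So there are $t_0$ and $\eta>0$ such that, whatever the trajectory up to time $(t+1)q+1$, block $t+t_0$ is special with conditional probability at least $\eta$. Hence, with overwhelming probability, the number of special blocks is at least a fixed positive multiple of $n$.

Replacing one $\mathfrak s_i$ by another in a special block preserves admissibility and the set of special blocks. All admissible sequences of length $n$ are equally likely. Therefore, given this set and all terms outside these blocks, the special blocks are independent and uniform among the $\mathfrak s_i$. Condition on one of them if their number is odd, and apply Proposition~\ref{P:insert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
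(1) Let $\psi_0$ be given by Proposition~\ref{P:model}. Apply Lemma~\ref{L:markov} to $\psi_0^{-1}$ and Theorem~\ref{T:semi} to $\psi_0$. With overwhelming probability $\phi_n^{-1}$ is nongeometric fully irreducible with $\IW(\phi_n^{-1})\cong K_3$, and so it is ageometric.

By \cite[Proposition 4.5 and Theorem 4.6]{KP}, which rest on \cite{Pf}, there is a cyclically admissible sequence $\mathfrak s$ whose composition $\Psi$ is an expanding train track map without periodic Nielsen paths, representing an ageometric fully irreducible $\psi$ with $\IW(\psi)\cong K_{2r-1}$. Apply Lemma~\ref{L:markov} and Theorem~\ref{T:semi} to $\psi$. With overwhelming probability all components of $\IW(\phi_n)$ are complete and $|i(\phi_n)|\le r-\frac32$, so $\phi_n$ is ageometric.

(2) Let $[x\mapsto yx]$ be the first term of $\mathfrak s$, and let $A'$ be the image of $D\Psi$. By Lemma~\ref{L:adm}(1) and cyclic admissibility, $A'$ consists of all letters except one of $x,y$, and $D\Psi$ permutes $A'$. Iterating a suitable power of $\Psi$ on $d\in A'$ gives an infinite word $X_d$, which begins with $d$ and does not take the turn $\{x,y\}$. Any two of these words form a leaf of $\Lambda_\psi$, so $\{X_d:d\in A'\}$ is a polygon of $\psi$. Choose $\ell$ such that the first $\ell$ letters of each $X_d$ involve every generator at least twice. Let $U$ be given by Theorem~\ref{T:semi} for this polygon and this $\ell$.

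The sequence
\[
[a_1\mapsto a_ra_1],\ [a_2\mapsto a_1a_2],\ \dots,\ [a_r\mapsto a_{r-1}a_r]
\]
is cyclically admissible. Let $\mathfrak b$ consist of so many copies of it that its composition $\beta$ sends each $a_i$ to a positive word containing every generator at least twice. Let $C_n$ be the event that $\theta_1=[a_2\mapsto a_1a_2]$ and that $\theta_1,\dots,\theta_n$ ends with $\mathfrak b$. By irreducibility and aperiodicity, $Pr(C_n)$ has a positive limit. It therefore suffices to show that $\IW(\phi_n)\not\cong K_{2r-1}$ whenever $C_n$ holds together with the conclusion of Lemma~\ref{L:markov}, where $N$ exceeds the length of $\mathfrak b$.

Suppose otherwise. Put $\Phi_1=\theta_j\circ\dots\circ\theta_1$ and $\Phi_2=\theta_n\circ\dots\circ\theta_{j+1}$. The class $\phi'$ of $\Phi_1\Phi_2$ has a single orbit of polygons, of size $2r-1$. By Theorem~\ref{T:semi}(3), one of them is $P'=\{X_d':d\in A'\}$, where $X'_d$ and $X_d$ have the same first $\ell$ letters. The convex hull of $P'$ in $\Cay(A)$ has only one branch point, of valence $2r-1$.

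The sequence defining $\Phi_2$ begins with $\mathfrak s$ and ends with $\mathfrak b$. By Lemma~\ref{L:adm}, the word $\Phi_2(X_d')$ begins with $\Phi_2(d)$, and the first letters of these words are the $2r-1$ letters other than $a_r$. Both $a_1$ and $a_2$ are among them, since $r\ge3$. Moreover, $\Phi_2(d)$ begins with the $\beta$-image of a letter. This is a positive or a negative word, so it does not take the turn $\{a_1,a_2\}$, and it involves every generator at least twice. Lemma~\ref{L:adm} therefore applies again, now to $\Phi_1$. It shows that the words in $\Phi_1\Phi_2(P')$ have exactly $2r-2$ distinct first letters. So the convex hull of $\Phi_1\Phi_2(P')$ has a branch point of valence $2r-2$. But $\Phi_1\Phi_2(P')$ is a polygon of $\phi'$, and hence a translate of $P'$. This is a contradiction.
\end{proof}

\section{Counting in balls and random trees}

\subsection{Counting in balls}

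We use the following result. Let $G$ be a group that is not virtually cyclic and acts on a geodesic Gromov hyperbolic space with a WPD loxodromic element. Then, for any finite symmetric generating set of $G$, the proportion of loxodromics in the ball of radius $n$ tends to $1$ \cite[Theorem 1.1]{Choi}, and it does so exponentially fast \cite{DY}.

\begin{proof}[Proof of Theorem~\ref{T:A}(2)]
By part (1), some $\psi$ has property $(\Delta)$. Let $\mathbf Y$ be the family of translates of the quasi-line $E(\psi)o\subseteq\FF$. For a fully irreducible $\phi$, let $\gamma_\phi$ be a quasigeodesic from $\phi^-$ to $\phi^+$, with constants independent of $\phi$.

There is $M$ such that $\phi$ has property $(\Delta)$ whenever the nearest point projection of $\gamma_\phi$ to some $Y\in\mathbf Y$ has diameter greater than $M$. Indeed, $\gamma_\phi$ then fellow travels $Y$ over a length $M-O(1)$. After conjugating $\phi$, we may assume that $Y=E(\psi)o$ and that the middle of this stretch is at bounded distance from $o$. For large $M$, this puts $\partial\phi$ as close as we wish to $\partial\psi$ or to $\partial(\psi^{-1})$. Theorem~\ref{T:semi} then applies to both $\phi$ and $\phi^{-1}$.

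For distinct $W,Y,Z\in\mathbf Y$, let $d_W(Y,Z)$ be the diameter of the projection of $Y\cup Z$ to $W$. Since $\psi$ is WPD, the projections of members of $\mathbf Y$ to one another have uniformly bounded diameter, and the projection complex construction of \cite{BBF,BBFS} applies. For every large $M'$ it gives an unbounded quasi-tree $\mathcal C$ with vertex set $\mathbf Y$, on which $\Out(F_r)$ acts acylindrically, and in which $Y\ne Z$ are adjacent whenever $d_W(Y,Z)\le M'$ for all other $W$. This action has WPD loxodromic elements \cite[Theorem 1.1]{Osin}.

Let $\phi$ be a fully irreducible without property $(\Delta)$. By coboundedness, some $Y\in\mathbf Y$ comes within a uniformly bounded distance of $\gamma_\phi$, and then so do all the $\phi^tY$. Projections are coarsely Lipschitz. Hence $d_W(Y,\phi^tY)\le M+O(1)$ for all $W\neq Y,\phi^tY$, with a constant independent of $\phi$ and $t$. If we choose $M'$ above this bound, then $\phi$ has a bounded orbit in $\mathcal C$.

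So every element that is loxodromic on both $\FF$ and $\mathcal C$ has property $(\Delta)$. It remains to apply the quoted result to these two actions.
\end{proof}

\subsection{Random trees}

\begin{prop}\label{P:tree}
Let $\psi$ be nongeometric fully irreducible with $i(\psi)=-\frac12$. Let $S=\Cay(A)$, and let $T\in\cvb$ have dense orbits. Suppose that there are $\Theta_n\in\Aut(F_r)$ with $[T\Theta_n]\to[T_\psi]$ and $[S\Theta_n]\to[T_{\psi^{-1}}]$. Then $T$ is free and has exactly one orbit of branch points, of valence $3$.
\end{prop}

\begin{proof}
Choose scalars and base points such that $T_n=t_nT\Theta_n$ and $S_n=s_nS\Theta_n$ satisfy
\[
(T_n,p_n)\to(T_\psi,p),\qquad (S_n,q_n)\to(T_{\psi^{-1}},q).
\]
Let $f\colon S\to T$ be an orbit map, and let $M$ bound its Lipschitz and backtracking constants. We also view $f$ as a map $S_n\to T_n$. For $w\ne1$ we have
\[
s_n\le\|w\|_{S_n},\qquad s_n/t_n\le M\|w\|_{S_n}/\|w\|_{T_n}.
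\]
Along a forward $\psi$-orbit of conjugacy classes, lengths tend to $0$ in $T_{\psi^{-1}}$ and to infinity in $T_\psi$. Hence $s_n\to0$ and $s_n/t_n\to0$.

A \emph{tripod} is a point of $T$ together with a set of three directions at that point. We show that $F_r$ acts transitively on tripods. Given a tripod, choose in each of its directions the attracting end of a hyperbolic element. This gives a triple in $\partial F_r$, on whose convex hull in $S$ the map $f$ is a quasi-isometric embedding. So $d_S(x,x')\le M'd_T(fx,fx')+M'$ on this hull and on its translates, for some $M'$. Apply $\Theta_n^{-1}$ to the triple, and translate the result so that its three words have distinct first letters. We obtain a triple $(X_n^1,X_n^2,X_n^3)$ that determines in $T_n$ a translate of the given tripod. Pass to a subsequence along which it converges, say to $(X^1,X^2,X^3)$.

We claim that $(X^a,X^b)\in L(T_{\psi^{-1}})$ for $a\ne b$. Fix a basis $B$ and vertices $w,w'$ of this line in $\Cay(B)$. For large $n$ they lie on $(X_n^a,X_n^b)$. The $T_n$-unbounded points are dense in $\partial F_r$, so we can choose two of them, $Z_n$ and $Z_n'$, that branch off this line at $w$ and $w'$. Let $x_n$ and $y_n$ be the centers of $X_n^a,X_n^b,Z_n$ in $S_n$ and in $T_n$. Define $x_n',y_n'$ in the same way using $Z_n'$. Applying \eqref{e:center} to $(T_n,p_n,B)$ shows that $d(y_n,y_n')$ is bounded. Applying it to $f$ shows that $d(fx_n,y_n)$ and $d(fx_n',y_n')$ are at most $Mt_n$. Therefore
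\[
d_{S_n}(x_n,x_n')\le M'\frac{s_n}{t_n}\bigl(d(y_n,y_n')+2Mt_n\bigr)+M's_n\longrightarrow0.
\]
By \eqref{e:center} for $(S_n,q_n,B)$, we conclude that $d(wq,w'q)\le2v(T_{\psi^{-1}},q,B)$. Lemma~\ref{L:crit} proves the claim.

Thus $\{X^1,X^2,X^3\}$ is a polygon of $\psi$, and there is only one orbit of these. Carry out the same construction for a second tripod, along a further subsequence. After a fixed translation and a reordering, its triples have the same limit. By \eqref{e:center}, the center of the first triple in $T_n$ stays at bounded distance from $p_n$. By Lemma~\ref{L:lim}(3), for large $n$ corresponding points of the two triples lie in the same direction at this center. So the two triples determine the same tripod, which proves transitivity.

Arc stabilizers of $T$ are trivial, so the stabilizer of a point acts freely on the directions there. Consequently each orbit contains at most three tripods with a given direction. A nontrivial point stabilizer would be infinite, and would thus produce infinitely many orbits of tripods. Hence $T$ is free. Since $T$ is not a line, transitivity now says that there is exactly one orbit of branch points, of valence $3$.
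\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}]
Extend the walk to negative times. By \cite[Theorem 1.1]{MT}, almost surely $w_no\to\xi$ and $w_{-n}o\to\check\xi$ in $\partial\FF$. The two limits are independent, and their laws $\nu,\check\nu$ are nonatomic and stationary for $\mu,\check\mu$ respectively. The support of $\nu$ is closed, infinite and invariant under $\Gamma_\mu$. Since $\psi^{-1}\in\Gamma_\mu$, it contains $\psi^-$. Likewise the support of $\check\nu$ contains $\psi^+$.

Shifting the increments by $n$ replaces $(\xi,\check\xi)$ by $(w_n^{-1}\xi,w_n^{-1}\check\xi)$. By ergodicity of the shift, almost surely these pairs converge to $(\psi^-,\psi^+)$ along a sequence of times $n\to\infty$. Also $(o|\check\xi)_{w_no}\to\infty$, because $\xi\ne\check\xi$. So $w_n^{-1}o\to\psi^+$ along the same sequence. If $T$ is any arational tree with $\pi(T)=\xi$, then \eqref{e:conv} gives $[Tw_n]\to[T_\psi]$ and $[Sw_n]\to[T_{\psi^{-1}}]$ along this sequence. Proposition~\ref{P:tree} completes the proof.
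\end{proof}

\end{document}
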